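\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fq}{{\F_q}}
\newcommand{\Fqbar}{{\overline{\F}_q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\begin{document}

\title[Genera of degree-2 covers]{Curves with many points and
no small degree-2 covers of even genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elkies, Howe, Kresch, Poonen, Wetherell, and Zieve proved that a
genus-$g$ curve over a finite field has degree-$2$ covers of every genus
$h\ge 4g$, and left open whether $4g$ can be lowered to $2g+o(g)$.
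We show that this is impossible over every finite field of odd
characteristic. More precisely, there is an absolute constant $c>0$ such
that for every odd $q$ and every large $g\equiv1\pmod4$, some genus-$g$
curve over $\Fq$ has at least $cg$ rational points and has no degree-$2$
cover of even genus less than $(2+c/\log q)g-1$.
The order of magnitude $1/\log q$ is best possible.
\end{abstract}


\maketitle

\section{Introduction}

Let $C$ be a curve of genus $g$ over the finite field $\Fq$.
(Curves are smooth, projective, and geometrically irreducible, and covers
are separable and defined over $\Fq$.) By the Hurwitz formula, a
degree-$2$ cover of $C$ has genus at least $2g-1$. Let $h(C)$ be the least
integer such that $C$ has a degree-$2$ cover of \emph{every} genus
$h\ge h(C)$. This paper concerns the quantity
\[
 H(q):=\limsup_{g\to\infty}\,
 \max\{h(C)/g : \text{$C$ is a curve of genus $g$ over $\Fq$}\}.
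\]

The interest in $H(q)$ comes from Serre's question of whether the largest
number $N_q(g)$ of rational points on a genus-$g$ curve grows linearly
along all genera. Following work of Kresch, Wetherell, and
Zieve~\cite{KWZ}, this was answered by Elkies, Howe, Kresch, Poonen,
Wetherell, and Zieve~\cite{EHKPWZ}, who used degree-$2$ covers to reach the
genera that known families omit. For square $q$ their argument gives
\[
 A^-(q):=\liminf_{g\to\infty}N_q(g)/g\ \ge\ (\sqrt q-1)/H(q),
\]
to be compared with the upper bound $\sqrt q-1$ of Drinfel'd and
Vl\u adu\c t~\cite{DV}.

We recall what is known about $h(C)$. It is at most $4g$
\cite[Proposition~1.4]{EHKPWZ}, and for fixed $q$ the proof of
\cite[Proposition~5.2]{EHKPWZ} shows that
\begin{equation}
\label{eqn-upper}
 h(C)\le 2g+r_2(C)\frac{\log 2}{\log q}+o(g),
\end{equation}
where $r_2(C)\le 2g$ is the $2$-rank of the group of rational points of the
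Jacobian. Special curves can do better: under mild hypotheses, a
hyperelliptic curve has covers of genus $2g$ and $2g+1$~\cite{BHLR}. In the
other direction, it is shown in \cite[Section~6]{EHKPWZ} that $h(C)-2g$ is
unbounded. That section leaves open whether $4g$ can be replaced by
$2g+o(g)$, that is, whether $H(q)=2$.

Our main result gives a negative answer for every odd $q$.

\begin{thm}
\label{thm-main}
There are absolute constants $c>0$ and $g_0$ with the following property.
For every odd prime power $q$ and every $g\ge g_0$ with $g\equiv1\pmod 4$,
there is a curve $C$ of genus $g$ over\/ $\Fq$ such that $\#C(\Fq)\ge cg$
and every degree-$2$ cover of $C$ of even genus $h$ satisfies
\[
 h>\Bigl(2+\frac{c}{\log q}\Bigr)g-1 .
\]
\end{thm}

So the term involving $r_2(C)$ in~(\ref{eqn-upper}) cannot be removed, even
for asymptotically good families. Combining the theorem
with~(\ref{eqn-upper}) determines $H(q)-2$ up to an absolute constant
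factor.

\begin{cor}
\label{cor-main}
For every odd prime power $q$,
\[
 2+\frac{c}{\log q}\ \le\ H(q)\ \le\ 2+\frac{\log 4}{\log q}.
\]
\end{cor}

We do not settle the larger question raised in~\cite{EHKPWZ}, of whether
$A^-(q)=\sqrt q-1$, and we prove no new bound on $A^-(q)$.

To explain the proof, let $B$ be the function field of $C$, and call
$u\in B^*$ \emph{small} if it has odd order at few geometric points. The
genus of $B(\sqrt u)$ is odd exactly when the number of these points is
divisible by $4$, so we must force this divisibility for all small $u$.
Suppose that $B$ is a quadratic extension of a field $L$, ramified at many
places of bounded degree. As in genus theory, the norm of a small $u$ is
then small and is a square at nearly all of these places. One would like to
conclude that the norm is a square. But the fields with many places of
bounded degree come from special constructions, such as class field towers,
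and we have no way to rule out small nonsquares of this kind in them.

We avoid this difficulty in two steps. First we show that a suitable
quadratic extension acquires no \emph{new} small elements of this kind
(Proposition~\ref{prop-doubling}). The proof is a count in the style of the
Gilbert--Varshamov bound. It rests on the classical exchange of the two
non-Galois quartic fields in a dihedral octic field, which underlies R\'edei
reciprocity and which Altu\u g, Shankar, Varma, and Wilson~\cite{ASVW} used
to count dihedral fields. Then we choose the last extension $B/L$ so that
the \emph{old} elements, whatever they may be, do no harm. This uses a
congruence modulo $4$ for quartic extensions that become biquadratic over
$\F_{q^2}$ (Proposition~\ref{prop-congruence}).

Section~\ref{sec-classes} collects facts about square classes. The two
propositions are proved in Sections~\ref{sec-doubling}
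and~\ref{sec-congruence}, and Theorem~\ref{thm-main} is deduced in
Section~\ref{sec-proof}. Section~\ref{sec-limits} describes what remains
open. The class field tower from which we start is constructed in an
appendix.

\section{Square classes}
\label{sec-classes}

In this section we fix notation and count square classes with prescribed
local behavior. From now on $q$ is odd, and $\nu$ is a fixed nonsquare
in~$\Fq$.

\subsection{Preliminaries}
A \emph{function field} is a finite extension of $\Fq(x)$; its constant
field is $\Fq$ unless we say otherwise. Degrees of places are always taken
over $\Fq$, and the degree of a finite set of places is the sum of the
degrees of its members. Constants implied by $O(\cdot)$ are absolute.

Let $K$ be a function field of genus $g$. For $a\in K^*$, let $D(a)$ be the
set of places at which $a$ has odd valuation, and put $|a|_K:=\deg D(a)$.
This number is even. If $a\notin\F_q^*K^{*2}$, then the Hurwitz formula
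shows that $K(\sqrt a)$ has genus
\begin{equation}
\label{eqn-hurwitz}
 2g-1+|a|_K/2 .
\end{equation}
The fields $K(\sqrt a)$ and $K(\sqrt{\nu a})$ together have twice as many
rational places as $K$, so one of them has at least as many as $K$.

\begin{lemma}
\label{lemma-norms}
Let $L=K(\sqrt\varphi)$ be a quadratic extension of function fields with
arbitrary constant fields. Let $u\in L^*$, and put $a=\Nm_{L/K}u$.
\begin{enumerate}
\item[\rm(i)] If $a\in K^{*2}$, then $u\in K^*L^{*2}$.
\item[\rm(ii)] If $a\notin K^{*2}$, then $M=K(\sqrt a)$ contains a nonzero
element $w$ such that $\Nm_{M/K}w\in\varphi K^{*2}$ and $uw$ is a square
in $LM$.
\item[\rm(iii)] If a place $v$ of $K$ ramifies in $L$, and $u$ has even
valuation at the place above $v$, then $a$ is a square in $K_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $a=b^2$, then Hilbert's Theorem~90 gives $u/b=z^2/\Nm_{L/K}z$ for
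some $z\in L^*$.

(ii) Write $u=x+y\sqrt\varphi$ with $x,y\in K$. Since $a$ is not a square,
$y\ne0$. The element $w=2(x+\sqrt a)$ has norm $4\varphi y^2$, and
$uw=(u+\sqrt a)^2$.

(iii) In the completion of $L$, the element $u$ is a unit times a square.
The residue field is that of $v$ and has odd characteristic, so the unit
can be taken in $K_v$. Its norm is then its square.
\end{proof}

\subsection{Counting square classes}
Let $S$ be a nonempty finite set of places of $K$. Put
\[
 W_S(K):=\bigoplus_{v\in S}K_v^*/K_v^{*2}\ \oplus\
         \bigoplus_{v\notin S}\Z/2\Z ,
\]
and let $\lambda\colon K^*/K^{*2}\to W_S(K)$ be given by localization at the
places in $S$ and by the valuation at the others. We write $U_S(K)$ for the
kernel of $\lambda$, and $\|a\|_S$ for the degree of the support of
$\lambda(a)$. This support consists of $D(a)$ together with the places of
$S$ at which $a$ is not a square. An element of $W_S(K)$ is \emph{even} if
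the set of places where it has odd valuation has even degree.

For $P\notin S$, let $[P]$ be the generator of the summand of $W_S(K)$
at $P$. For $\xi\in W_S(K)$, let $n_d(\xi)$ be the number of pairs $(w,P)$
such that $w\in K^*/K^{*2}$, the place $P\notin S$ has degree $d$, and
$\lambda(w)=\xi+[P]$. The following estimate is a standard application of
class field theory; compare the count of quadratic extensions
in~\cite{CDO}. We give the proof because we need uniformity in $K$ and $S$.

\begin{lemma}
\label{lemma-count}
Let $K$ have genus $g$ and constant field\/ $\Fq$ or\/ $\F_{q^2}$. Let
$N=\#S$, let $d>0$ be even, and put $\cE=4^g(g+\deg S)q^{d/2}$.
\begin{enumerate}
\item[\rm(i)] We have $\#U_S(K)\le 2^{2g+1}$.
\item[\rm(ii)] For every $\xi$ we have $n_d(\xi)\le 2^{2-N}q^d/d+O(\cE)$.
\item[\rm(iii)] If the constant field is\/ $\Fq$ and $\xi$ is even, then
$n_d(\xi)=2^{1-N}q^d/d+O(\cE)$.
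\end{enumerate}
\end{lemma}

\begin{proof}
Let $\OO_S$ be the ring of functions with no poles outside $S$, and let
$\Cl_S$ be its class group. The elements of $U_S(K)$ correspond to the
unramified extensions of degree at most $2$ in which $S$ splits completely.
Hence $\#U_S(K)=\#(\Cl_S/2\Cl_S)$. This group is a quotient of
$\Pic K/2\Pic K$, which proves~(i).

Let $V$ be the group of classes $a\in K^*/K^{*2}$ with $D(a)\subseteq S$.
It is an extension of $\Cl_S[2]$ by $\OO_S^*/\OO_S^{*2}$, and the latter
group has order $2^N$. Thus $\#V=2^N\#U_S(K)$.

The cokernel of $\lambda$ is the quotient of the id\`ele class group by the
squares and by the local units outside $S$. By class field theory, its
characters are the characters $\chi_a$ attached to the extensions
$K(\sqrt a)$ with $a\in V$. Orthogonality now gives
\[
 n_d(\xi)=2^{-N}\sum_{a\in V}\chi_a(\xi)
          \sum_{\substack{P\notin S\\ \deg P=d}}\chi_a([P]).
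\]
If $a$ is not the class of a constant, then Weil's theorem bounds the inner
sum by $O((g+\deg S)q^{d/2})$. By~(i), these terms contribute $O(\cE)$ in
all. Two constant classes remain. If the constant field is $\F_{q^e}$, then
the number of places $P\notin S$ of degree $d$ is
$eq^d/d+O((g+\deg S)q^{d/2})$, and~(ii) follows. In case~(iii) the constant
classes are $1$ and $\nu$, and $\chi_\nu(\xi)=\chi_\nu([P])=1$ because
$\xi$ and $d$ are even.
\end{proof}

\section{Degree-2 covers with no new small classes}
\label{sec-doubling}

In this section we construct a quadratic extension in which a given set of
places splits, and in which every small class that is a square at nearly
all of these places comes from the base field.

\begin{prop}
\label{prop-doubling}
For every $A\ge1$ there are constants $A'$ and $\delta>0$, depending only
on $A$, with the following property. Let $K$ be a function field of genus
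$g$, and let $S$ be a set of $N\ge A'$ places of even degree such that
\[
 g+\deg S\le AN \qquad\text{and}\qquad \#U_S(K)\le 2^{N/2}.
\]
Then for every even $d\ge A'N$ there is a quadratic extension $L/K$ such
that\/{\rm:}
\begin{enumerate}
\item[\rm(a)] exactly one place of $K$ ramifies in $L$, this place has
degree $d$, and every place of $S$ splits\/{\rm;}
\item[\rm(b)] $L$ has at least as many rational places as $K${\rm;}
\item[\rm(c)] if $T$ is the set of places above $S$, then every $u\in L^*$
with $\|u\|_T\le\delta N/\log q$ lies in $bL^{*2}$ for some $b\in K^*$
satisfying
\[
 \|u\|_T=2\|b\|_S \qquad\text{and}\qquad |u|_L=2|b|_K .
\]
\end{enumerate}
In particular, $\#U_T(L)\le\#U_S(K)$.
\end{prop}

\begin{proof}
Choose an integer $k\ge2$ with $2A\cdot3^{1/2-k}\le(\log2)/8$, and put
\[
 \delta=\frac{\log 2}{8(k+5)},\qquad \Delta=\frac{\delta N}{\log q}.
\]
Since $128\le q^5$, we have
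\begin{equation}
\label{eqn-delta}
 (128q^k)^\Delta\le 2^{N/8}.
\end{equation}
We may assume that $A'>1$, so that $\Delta\le N<d$. Put
\[
 \cE_0=4^{(2A+1)N}(2A+1)Nq^{d/2}.
\]

Let $\Phi$ be the set of $\varphi\in K^*/K^{*2}$ such that
$\lambda(\varphi)=[P]$ for some place $P\notin S$ of degree $d$. For each
such $\varphi$ the field $L=K(\sqrt\varphi)$ satisfies~(a). By
Lemma~\ref{lemma-count}(iii),
\begin{equation}
\label{eqn-all}
 \#\Phi=2^{1-N}q^d/d+O(\cE_0).
\end{equation}
Call $\varphi$ \emph{bad} if some $u\in L^*$ with $\|u\|_T\le\Delta$ has
nonsquare norm. We will show that fewer than half of the elements of $\Phi$
are bad.

Suppose that $\varphi$ is bad, with witness $u$, and let $\Sigma$ be the set
of places of $K$ below the support of $\lambda(u)$. Then
$\deg\Sigma\le\Delta$, and so $P\notin\Sigma$. Put $a=\Nm_{L/K}u$. The
support of $\lambda(a)$ is contained in $\Sigma$. Let $M=K(\sqrt a)$, whose
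constant field may be $\F_{q^2}$, and let $S_M$ be the set of places of $M$
above $S$. Take $w\in M^*$ as in Lemma~\ref{lemma-norms}(ii). We compute the
image of $w$ in $W_{S_M}(M)$ above each place $v\notin\Sigma$ of $K$.
\begin{itemize}
\item If $v\notin S$ and $v\ne P$, then $v$ is unramified in $LM$, and $u$
has even valuation at all places above $v$. Since $uw$ is a square in $LM$,
so does $w$.
\item If $v\in S$, then $v$ splits completely in $LM$, and $u$ is a square
at all places above $v$. Hence so is $w$.
\item If $v=P$, then $v$ splits in $M$ by Lemma~\ref{lemma-norms}(iii). The
norm of $w$ has odd valuation at $P$, so $w$ has odd valuation at exactly
one place $Q$ above $P$. This place has degree $d$.
\end{itemize}
Thus $\lambda(w)=\xi+[Q]$, where $\xi\in W_{S_M}(M)$ is supported above
$\Sigma$. We can recover $\varphi$ from the class of $w$ by taking the norm.
Therefore the number of bad $\varphi$ is at most the sum, over all possible
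triples $(\Sigma,a,\xi)$, of the number $n_d(\xi)$ computed for $M$
and $S_M$.

We now count the triples. Let $Z(t)$ be the zeta function of $K$. The number
of effective divisors of degree at most $\Delta$ is at most
$q^{k\Delta}Z(q^{-k})$, and by Weil's theorem
\[
 Z(q^{-k})\le\frac{(1+q^{1/2-k})^{2g}}{(1-q^{-k})(1-q^{1-k})}
 \le 2\cdot2^{N/8}.
\]
This bounds the number of sets $\Sigma$. Each $\Sigma$ has at most $\Delta$
elements, so it gives at most $4^\Delta2^{N/2}$ classes $a$, and each $a$
gives at most $16^\Delta$ elements $\xi$.

For every triple, the places of $S\setminus\Sigma$ split in $M$, so
$\#S_M\ge2N-\Delta$. Also $\deg S_M\le2\deg S$, and $M$ has genus at most
$2g+\Delta$. Lemma~\ref{lemma-count}(ii) therefore gives
\[
 n_d(\xi)\le 2^{2-2N+\Delta}q^d/d+O(\cE_0).
\]
Multiplying these bounds and using~(\ref{eqn-delta}), we find that the
number of bad $\varphi$ is at most
\begin{equation}
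\label{eqn-bad}
 2^{3-5N/4}q^d/d+O(2^N\cE_0).
\end{equation}
We have $q\ge3$, $N\ge A'$, and $d\ge A'N$. So if $A'$ is large enough in
terms of $A$, then (\ref{eqn-bad}) is less than half of~(\ref{eqn-all}).

The places of $S$ have even degree, so $\nu$ is a square at each of them,
and $\Phi$ is a disjoint union of pairs $\{\varphi,\nu\varphi\}$. Some pair
contains no bad element. Choose $\varphi$ in this pair so that (b) holds.

If $\|u\|_T\le\Delta$, then $u$ has square norm, so $u\in bL^{*2}$ for some
$b\in K^*$ by Lemma~\ref{lemma-norms}(i). After multiplying $b$ by $\varphi$
if necessary, we may assume that $P\notin D(b)$. Since $L/K$ is unramified
outside $P$ and split at $S$, the two equalities in~(c) follow. The final
assertion is the case $\|u\|_T=0$ of~(c).
\end{proof}

\section{A congruence modulo 4}
\label{sec-congruence}

In this section we study towers $K\subset L\subset L(\sqrt f)$ in which the
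norm of $f$ is $\nu$ times a square. The results hold for all square
classes, small or not.

\begin{prop}
\label{prop-congruence}
Let $K\subset L\subset B$ be successive quadratic extensions of function
fields with constant field\/ $\Fq$. Suppose that $B=L(\sqrt f)$ with
$\Nm_{L/K}f\in\nu K^{*2}$, and that every place of $K$ that ramifies in $B$
has degree divisible by $4$. If $u\in B^*$ and $a\in K^*$ satisfy
$\Nm_{B/L}u\in aL^{*2}$, then
\[
 |u|_B\equiv|a|_K\pmod 4 .
\]
\end{prop}

\begin{proof}
Let $K'$, $L'$, and $B'$ be the composita of the three fields with
$\F_{q^2}$. The norm of $f$ is a square in $K'$, so
Lemma~\ref{lemma-norms}(i) shows that $B'/K'$ is biquadratic. Write its
Galois group as $G=\{1,\sigma_1,\sigma_2,\sigma_3\}$, where $\sigma_1$
fixes $L'$.

Let $X\to Y$ be the map of curves corresponding to $B/K$. We view $G$ as a
group of automorphisms of $X$ over $\Fqbar$. Conjugation by the $q$-power
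Frobenius preserves $G$ and fixes $\sigma_1$. If it also fixed $\sigma_2$,
then $B/K$ would be Galois. In that case the product of $f$ and its
conjugate would be a square in $L$, and hence so would $\nu$, which is
false. Therefore Frobenius interchanges $\sigma_2$ and $\sigma_3$.

Let $y\in Y(\Fqbar)$ be a point outside the branch locus. The group $G$ acts
simply transitively on the fiber above $y$. Let $O_y$ be the set of points
of this fiber at which $u$ has odd order. The hypothesis on $u$ implies that
$\Nm_{B/K}u$ is a square, so $\#O_y$ is $0$, $2$, or $4$. If $\#O_y=2$, then
$O_y$ is an orbit of exactly one $\sigma_i$, and we say that $y$ has
\emph{type} $i$. Let $m_i$ be the number of points of type $i$. Since $u$ is
defined over $\Fq$, Frobenius interchanges types $2$ and $3$, so
\begin{equation}
\label{eqn-swap}
 m_2=m_3 .
\end{equation}
All places of $B$ above the branch locus have degree divisible by $4$.
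Hence
\begin{equation}
\label{eqn-u}
 |u|_B\equiv2(m_1+m_2+m_3)\equiv 2m_1\pmod4 .
\end{equation}

The function $u\,\sigma_i(u)$ has odd order at the points above $y$ exactly
when $y$ has type $j$ for some $j\ne i$. For $i=1$ this function is $a$
times a square. So outside the branch locus, $a$ has odd order exactly at
the points of types $2$ and $3$. By~(\ref{eqn-swap}) and the hypothesis on
the ramified places,
\begin{equation}
\label{eqn-a}
 |a|_K\equiv m_2+m_3=2m_3\pmod 4 .
\end{equation}

Now take $i=2$. The function $u\,\sigma_2(u)$ lies in a quadratic extension
of $K'$, and its norm to $K'$ is the square $\Nm_{B/K}u$. By
Lemma~\ref{lemma-norms}(i), it is a square times some $b\in K'^*$. Outside
the branch locus, $b$ has odd order at exactly $m_1+m_3$ geometric points.
The branch points at which $b$ has odd order form a union of orbits of the
$q^2$-power Frobenius, and each such orbit has even length. Since the
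divisor of $b$ has degree zero, $m_1+m_3$ is even. The proposition now
follows from (\ref{eqn-u}) and~(\ref{eqn-a}).
\end{proof}

The next lemma will supply the function $f$.

\begin{lemma}
\label{lemma-f0}
Let $L/K$ be a quadratic extension in which exactly one place $P$ ramifies,
and suppose that $4\mid\deg P$. Then $L$ contains an element $f_0$ of norm
$\nu$. Moreover, $D(f_0)$ is the set of all places above a set $D_0$ of
places of $K$ such that $P\notin D_0$ and $\deg D_0$ is even.
\end{lemma}

\begin{proof}
The constant $\nu$ is a square at $P$ and a unit at every other place. It is
thus a local norm everywhere, and $f_0$ exists by the Hasse norm theorem.
The valuation of $f_0$ is zero above each nonsplit place, and its two
valuations above a split place have sum zero. So $D(f_0)$ is the set of
places above some set $D_0$ of split places.

Apply Lemma~\ref{lemma-norms}(ii) to $f_0$. We obtain a function
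$w\in K\F_{q^2}$ whose norm to $K$ has odd valuation at $P$, and for which
$f_0w$ is a square in $L\F_{q^2}$. Away from $P$, it follows that $w$ has odd
order exactly at the $\deg D_0$ geometric points of $D_0$. The place $P$
splits into two places of $K\F_{q^2}$, each consisting of $(\deg P)/2$
geometric points, and $w$ has odd valuation at exactly one of them. Hence
$\deg D_0+(\deg P)/2$ is even.
\end{proof}

\section{Proof of the main theorem}
\label{sec-proof}

We start from the following fields, which are constructed in the appendix.

\begin{lemma}
\label{lemma-tower}
For every odd $q$ and every $n\ge0$, there is a function field over\/ $\Fq$
of genus $1+798\cdot2^n$ with at least $2^n$ rational places and at least
$4000\cdot2^n$ places of degree $40$.
\end{lemma}

\begin{proof}[Proof of Theorem~{\rm\ref{thm-main}}]
Let $n$ be larger than a suitable absolute constant, and put
$N=4000\cdot2^n$. We will build a tower of quadratic extensions
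\[
 F\subset K\subset L\subset B
\]
and take $C$ to be the curve with function field $B$.

Let $F$ be the field of Lemma~\ref{lemma-tower}, and let $S_0$ be a set of
$N$ places of $F$ of degree $40$. Then $g(F)+\deg S_0\le41N$, and
Lemma~\ref{lemma-count}(i) gives $\#U_{S_0}(F)\le2^{N/2}$. Apply
Proposition~\ref{prop-doubling} to $(F,S_0)$, with $d$ a fixed integer
multiple of $N$, and call the resulting field $K$. Let $S$ be the set of
$2N$ places of $K$ above $S_0$. Then $g(K)+\deg S=O(N)$ and
$\#U_S(K)\le2^{N/2}$. So we can apply the proposition to $(K,S)$, again with
$d$ a fixed integer multiple of $N$. Call the resulting field $L$, let $T$
be the set of places of $L$ above $S$, and let $P$ be the place of $K$ that
ramifies in $L$. Note that $\deg P$ is divisible by $4$, and that $\deg P$
and $g(L)$ are $O(N)$. There is an absolute constant $\delta>0$ such that
Proposition~\ref{prop-doubling}(c) holds for both $K/F$ and $L/K$ with the
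bound
\[
 \Delta=\delta N/\log q .
\]

Next we construct $B$. Let $f_0$ and $D_0$ be as in Lemma~\ref{lemma-f0}.
Choose $\xi\in W_S(K)$ that has odd valuation exactly on the symmetric
difference of $D_0$ and $S$. Then $\xi$ is even. By
Lemma~\ref{lemma-count}(iii), there is an absolute constant $A_1$ such that
$n_r(\xi)>0$ for every even $r\ge A_1N$; we may assume that
$A_1N>\deg P$. Given such an $r$ that is divisible by $4$, choose $t\in K^*$
and a place $R\notin S$ of degree $r$ with $\lambda(t)=\xi+[R]$. Put
\[
 f=f_0t \qquad\text{and}\qquad B=L(\sqrt f).
\]
Then $\Nm_{L/K}f\in\nu K^{*2}$, and $D(f)$ is the set of places above
$S\cup\{R\}$. Neither property changes if we replace $f$ by $\nu f$, so we
may assume that $B$ has at least as many rational places as $L$. Thus $B$
has at least $2^n$ rational places. The places of $K$ that ramify in $B$ are
$P$, $R$, and those in $S$. All have degree divisible by $4$, so
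Proposition~\ref{prop-congruence} applies to $K\subset L\subset B$.

We claim that
\begin{equation}
\label{eqn-claim}
 \text{if $u\in B^*$ and $|u|_B\le\Delta$, then $|u|_B\equiv0\pmod 4$.}
\end{equation}
Put $z=\Nm_{B/L}u$. Every place of $T$ ramifies in $B$. By
Lemma~\ref{lemma-norms}(iii), the support of $\lambda(z)\in W_T(L)$
therefore lies below $D(u)$, and so $\|z\|_T\le\Delta$. By the choice of
$L$, we have $z\in aL^{*2}$ for some $a\in K^*$ with $\|a\|_S\le\Delta$. By
the choice of $K$, we have $|a|_K=2|b|_F$ for some $b\in F^*$. As $|b|_F$ is
even, Proposition~\ref{prop-congruence} gives
$|u|_B\equiv|a|_K\equiv0\pmod4$. This proves the claim.

It remains to arrange that $B$ has the given genus $g$.
By~(\ref{eqn-hurwitz}),
\[
 g(L)=2g(K)-1+(\deg P)/2 \qquad\text{and}\qquad
 g(B)=2g(L)-1+\deg S+r .
\]
The first number is odd. So, by varying $r$, we can make $g(B)$ equal to any
integer that is congruent to $1$ modulo $4$ and is at least $A_2N$, where
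$A_2$ is an absolute constant. Given a large $g\equiv1\pmod4$, take the
largest $n$ for which $A_2N\le g$, and choose $r$ so that $g(B)=g$. Then
$N>g/(2A_2)$, and the curve $C$ has at least $g/(8000A_2)$ rational points.

Finally, suppose that $B(\sqrt u)$ is the function field of a degree-$2$
cover of $C$ of even genus $h$. By~(\ref{eqn-hurwitz}) we have
$|u|_B=2(h-2g+1)\equiv2\pmod4$. Then (\ref{eqn-claim}) gives $|u|_B>\Delta$,
and so
\[
 h>2g-1+\frac{\Delta}{2}>2g-1+\frac{\delta}{4A_2}\cdot\frac{g}{\log q}.
 \qedhere
\]
\end{proof}

\section{Limits of the argument}
\label{sec-limits}

The proof of Proposition~\ref{prop-congruence} depends on Kummer theory. In
characteristic $2$ the genus of a cover depends on the orders of the poles
of an Artin--Schreier class, and not only on their positions. We do not know
whether $H(q)>2$ when $q$ is even. For odd $q$, we have made no attempt to
optimize $c$, and the limiting behavior of $(H(q)-2)\log q$ is not
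determined.

Theorem~\ref{thm-main} says nothing about covers of odd genus. If one asks
only for \emph{some} degree-$2$ cover of genus $2g+o(g)$, rather than for
all genera from that point on, then one always exists: there is an
unramified cover when $r_2(C)>0$, and (\ref{eqn-upper}) applies when
$r_2(C)=0$. We do not know whether there is always a \emph{ramified}
degree-$2$ cover of genus $2g+o(g)$.

Finally, our curves are built to have large $2$-rank, and the theorem makes
no assertion about modular or Shimura curves. Those curves may still have
degree-$2$ covers of every genus from $2g+o(g)$ on. For odd $q$,
Corollary~\ref{cor-main} shows that a proof of this would have to use
something specific to them.

\appendix
\section*{Appendix: a class field tower}

Here we prove Lemma~\ref{lemma-tower} by a variant of Serre's
construction~\cite{Se}; see also the appendix to~\cite{EHKPWZ}. We use the
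Golod--Shafarevich criterion in the following form, which allows places of
any degree (see \cite{Sc} or \cite[Section~2.7]{NX}).

\begin{thm*}
Let $S$ be a nonempty finite set of places of a function field $F$. Suppose
that $F$ has an unramified Galois extension with group $(\Z/2\Z)^\rho$ in
which $S$ splits completely, and that $\rho\ge2+2\sqrt{\#S+1}$. Then the
maximal unramified pro-$2$ extension of $F$ in which $S$ splits completely
is infinite.
\end{thm*}

\begin{proof}[Proof of Lemma~{\rm\ref{lemma-tower}}]
There are $(q^8-q^4)/8\ge810$ monic irreducible polynomials of degree $8$
over $\Fq$. Choose $200$ of them, say $p_1,\dots,p_{200}$, and put
\[
 F_0=\Fq\bigl(x,\sqrt{p_1\cdots p_{200}}\bigr)
 \qquad\text{and}\qquad
 E=\Fq\bigl(x,\sqrt{p_1},\dots,\sqrt{p_{200}}\bigr).
\]
Then $F_0$ has genus $799$, and $E/F_0$ is unramified with group
$(\Z/2\Z)^{199}$. The two places of $F_0$ at infinity are rational and split
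completely in $E$.

By the Weil bound, at least $q^{10}(q^{10}-2000)/40>4000$ places of $\Fq(x)$
of degree $20$ are inert in $F_0$. Choose $4000$ of the resulting places of
$F_0$, each of degree $40$. They split completely in $E$, because an
unramified place of $\Fq(x)$ has residue degree at most $2$ in a
multiquadratic extension. Let $S$ consist of these places and one place at
infinity. Since $199\ge2+2\sqrt{4002}$, the criterion applies.

An infinite pro-$2$ group has an open subgroup of index $2^n$ for every $n$.
So $F_0$ has an unramified extension of degree $2^n$ in which $S$ splits
completely. This extension has at least $2^n$ rational places, and hence has
constant field $\Fq$. It has at least $4000\cdot2^n$ places of degree $40$,
and its genus is $1+798\cdot2^n$ by the Hurwitz formula.
\end{proof}

\end{document}
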